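\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\pa{\partial}
\def\ve{\varepsilon}
\def\h{\mathfrak h}
\def\half{\tfrac12}
\def\hd{\hat\delta}

\begin{document}
\title{Supersymmetric Affine Toda Field Theories with Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integrable Lagrangian defects are constructed for all $N=1$ supersymmetric affine Toda field theories, including the twisted series and $D(2,1;\alpha)^{(1)}$. The border functions are derived from two odd functions subject to one Poisson bracket relation, which is solved in closed form for arbitrary rank. The defects conserve both supersymmetries, energy and momentum, and generate super B\"acklund transformations. In every case the Lax pairs on the two sides are related by a gauge transformation which is rational in the spectral parameter.
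\end{abstract}

\section{Introduction}

Integrable defects were introduced in quantum field theory in \cite{dms}. Their classical Lagrangian description is due to Bowcock, Corrigan and Zambon \cite{bcz}, who found that momentum conservation leads to a B\"acklund transformation frozen at the defect. These type I defects exist in the $a_n^{(1)}$ Toda models. Type II defects carry auxiliary bosons and reach further models \cite{cz}. By combining the two types, Bristow and Bowcock obtained momentum conserving defects for the four classical series \cite{bb}.

Gomes, Ymai and Zimerman \cite{gyz1,gyz2} found the border functions of the super sinh-Gordon model. They involve one auxiliary fermion and reproduce the B\"acklund transformation of \cite{ck}. Later work treated the $N=2$ super sinh-Gordon model \cite{gyz3}, type II defects in the super Liouville and super sinh-Gordon models \cite{ag,agsz}, and the super mKdV hierarchy \cite{argsz}. All these models have one or two bosonic fields. To our knowledge no defect has been given for a supersymmetric Toda model of higher rank.

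Here we treat the whole class of $N=1$ supersymmetric affine Toda models \cite{ol}. These are based on the affine Lie superalgebras with an invariant scalar product and a purely odd system of simple roots. Our result is the following.

\medskip\noindent
{\it Each of these models has a Lagrangian defect, given in closed form and containing a free parameter, with three properties. (i) Both supercharges, the energy and the momentum are conserved. (ii) The defect conditions are a frozen super B\"acklund transformation. (iii) The Lax pairs on the two sides are related by a defect matrix which is rational in the spectral parameter.}
\medskip

Property (iii) is the criterion of integrability used in \cite{bcz,gyz1,gyz2,gyz3}. In Section 2 we reduce (i) and (ii), for any superpotential, to one bracket relation. In Section 3 we solve it for all the models. Sections 4 and 5 establish (iii) for the infinite series and for the exceptional model.

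\section{General Formalism}

The fields take values in a complex vector space $\h$ with a nondegenerate scalar product. With $\pa_\pm=\pa_t\pm\pa_x$, let
\begin{align}
{\cal L}&=\theta(-x){\cal L}_1+\theta(x){\cal L}_2+\delta(x){\cal L}_D,\\
{\cal L}_r&=\half\pa_+\phi_r\cdot\pa_-\phi_r-\half\psi_r\cdot\pa_-\psi_r-\half\bar\psi_r\cdot\pa_+\bar\psi_r-\half W_r'\cdot W_r'+\bar\psi_r\cdot W_r''\psi_r ,
\end{align}
where $W_r'$ and $W_r''$ are the gradient and Hessian of the superpotential $W_r(\phi_r)$. The bulk equations of motion state that the odd derivations
\begin{equation}
D_+\phi=\psi,\quad D_-\phi=\bar\psi,\quad D_+\psi=\pa_+\phi,\quad D_-\bar\psi=\pa_-\phi,\quad D_+\bar\psi=-D_-\psi=W'
\label{susy}
\end{equation}
anticommute and satisfy $D_\pm^2=\pa_\pm$. In superspace they read $D_+D_-\Phi=W'(\Phi)$.

As in \cite{bb}, we split $\h=\h_I\oplus\h_{II}$ into orthogonal type I and type II directions. Let $R=-1$ on $\h_I$ and $R=1$ on $\h_{II}$. At $x=0$ put
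\begin{equation}
\begin{aligned}
p&=\half(\phi_1+\phi_2),& q&=\phi_1-\phi_2,& \chi&=\half(\psi_1+\psi_2),\\
\bar p&=\half(\phi_1+R\phi_2),& \bar q&=\phi_1-R\phi_2,& \bar\chi&=\half(\bar\psi_1+R\bar\psi_2).
\end{aligned}
\end{equation}

The defect carries even and odd canonical variables $y$. Their kinetic term $\vartheta$ is a sum of terms $n\pa_t\lambda$, $-\bar a\pa_ta$ and $-\half\gamma\pa_t\gamma$. These correspond to the graded brackets $\{n,\lambda\}=1$ for a pair of bosons, $\{a,\bar a\}=1$ for a pair of fermions, and $\{\gamma,\gamma\}=1$ for a single fermion. The jump $q_{II}$ is a prescribed function of $y$ whose components Poisson commute.

Let ${\cal N}$ be the space with coordinates $p,q_I,y$. Extend the bracket to ${\cal N}$ by $\{h\cdot q,h'\cdot p\}=h\cdot h'$ for $h,h'\in\h_I$, with $p_{II}$ central. Define
\begin{equation}
\nabla_+=\pa_p,\quad\nabla_-=2\pa_q\quad\text{along }\h_I,\qquad
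\nabla_\pm=\pa_p\pm\half\{q,\cdot\,\}\quad\text{along }\h_{II}.
\end{equation}
These vector fields commute and are derivations of the bracket. They satisfy
\begin{equation}
\begin{gathered}
\nabla_\pm\phi_1=\nabla_+\phi_2=1,\qquad \nabla_-\phi_2=R,\\
\{\phi_1,\cdot\,\}=\half(\nabla_+-\nabla_-),\qquad\{\phi_2,\cdot\,\}=-\half(\nabla_+-R\nabla_-).
\end{gathered}
\label{nabla}
\end{equation}

The defect is specified by two odd functions $Q_\pm$ on ${\cal N}$ obeying the defining condition
\begin{equation}
\boxed{\;\nabla_-Q_+=\nabla_+Q_-=0,\qquad \{Q_+,Q_-\}=W_1(\phi_1)-W_2(\phi_2).\;}
\label{master}
\end{equation}
This is an odd counterpart of the bracket condition of \cite{cz}, and resembles the matrix factorisations of $W_1-W_2$ which describe $N=2$ defects \cite{br}. The border functions and the defect Lagrangian are
\begin{gather}
B_+=\half\{Q_+,Q_+\}+\chi\cdot\nabla_+Q_+,\qquad
B_-=\half\{Q_-,Q_-\}+\bar\chi\cdot\nabla_-Q_-,\label{border}\\
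{\cal L}_D=q_I\cdot\pa_tp_I+2\vartheta+\half(\psi_1\cdot\psi_2-\bar\psi_1\cdot R\bar\psi_2)-B,\qquad B=B_++B_- .\label{LD}
\end{gather}
Brackets and $\nabla_\pm$ treat $\chi,\bar\chi$ as constants. Varying the action gives, at $x=0$,
\begin{align}
\psi_2-\psi_1&=\nabla_+Q_+,& \bar\psi_1-R\bar\psi_2&=\nabla_-Q_-,\label{dc1}\\
\pa_+q_I&=-\pa_{p_I}B,& \pa_-p_I&=\pa_{q_I}B,\label{dc2}\\
\pa_xq_{II}&=-\pa_{p_{II}}B,& 2\pa_ty&=\{B,y\}+\pa_xp_{II}\cdot\{q_{II},y\}.\label{dc3}
\end{align}

Let us show that these conditions come from the B\"acklund transformation
\begin{equation}
D_+F=\chi\cdot\nabla_+F+\{Q_+,F\},\qquad D_-F=\bar\chi\cdot\nabla_-F+\{Q_-,F\},
\label{BT}
\end{equation}
where $F$ is any function on ${\cal N}$. Assume only that the fields with index 1 solve their equations of motion. Define $\chi=\psi_1+\half\nabla_+Q_+$ and $\bar\chi=\bar\psi_1-\half\nabla_-Q_-$. By (\ref{nabla}), eqn.\ (\ref{BT}) is an identity for $F=\phi_1$. For $F=\phi_2$ it gives (\ref{dc1}), with $\psi_2=D_+\phi_2$ and $\bar\psi_2=D_-\phi_2$. From (\ref{master}) we find
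\begin{equation}
D_-Q_+=D_+Q_-=W_1-W_2,\quad D_-\nabla_+Q_+=W_1'-W_2',\quad D_+\nabla_-Q_-=W_1'-RW_2'.
\label{DQ}
\end{equation}
Hence $D_+\bar\psi_2=-D_-\psi_2=W_2'$, and also $D_-\chi=-\half(W_1'+W_2')$ and $D_+\bar\chi=\half(W_1'+RW_2')$. The Jacobi identity and (\ref{master}) give
\begin{equation}
(D_+D_-+D_-D_+)F=D_-\chi\cdot\nabla_+F+D_+\bar\chi\cdot\nabla_-F+\{W_1-W_2,F\},
\end{equation}
which vanishes by (\ref{nabla}). Thus (\ref{BT}) is a compatible system, and the fields with index 2 solve their equations of motion.

Squaring (\ref{BT}) yields
\begin{equation}
\pa_+F=\pa_+p\cdot\nabla_+F+\{B_+,F\},\qquad \pa_-F=\pa_-\bar p\cdot\nabla_-F+\{B_-,F\}.
\label{BT2}
\end{equation}
Since $\nabla_\mp B_\pm=0$, we have in particular $\pa_+q=-\nabla_+B_+$ and $\pa_-\bar q=\nabla_-B_-$. These two relations, and the sum of the equations (\ref{BT2}) for $F=y$, give (\ref{dc2}) and (\ref{dc3}).

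Conversely, (\ref{dc1})--(\ref{dc3}) assign to $\psi_2$, $\bar\psi_2$, $\pa_x\phi_2$, $\pa_t\phi_2$ and $\pa_ty$ the same values as (\ref{BT}) does. Higher derivatives follow from these and the bulk equations. Therefore any consequence of (\ref{BT}) which relates the bulk fields, their derivatives, $y$ and its time derivatives holds at $x=0$ in the theory with the defect.

Consider now the supercharge densities $s_+=\psi\cdot\pa_+\phi+D_-W$ and $s_-=\bar\psi\cdot\pa_-\phi-D_+W$. In the bulk,
\begin{equation}
\pa_ts_\pm=\pa_xj_\pm,\qquad j_+=\psi\cdot\pa_+\phi-D_-W,\qquad j_-=-\bar\psi\cdot\pa_-\phi-D_+W .
\label{cur}
\end{equation}
Since $\{\{Q_+,Q_+\},Q_+\}=0$, we have $\{B_+,Q_+\}=\chi\cdot\nabla_+B_+$. Therefore
\begin{equation}
\psi_1\cdot\pa_+\phi_1-\psi_2\cdot\pa_+\phi_2=-\chi\cdot\nabla_+B_+-\pa_+p\cdot\nabla_+Q_+=-\pa_+Q_+ .
\end{equation}
In the same way $\bar\psi_1\cdot\pa_-\phi_1-\bar\psi_2\cdot\pa_-\phi_2=\pa_-Q_-$. By (\ref{DQ}), $D_\mp(W_1-W_2)=\pa_\mp Q_\pm$. It follows that
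\begin{equation}
j_\pm^{(1)}-j_\pm^{(2)}=-2\pa_tQ_\pm ,
\label{jump}
\end{equation}
so the modified supercharges $\int s_\pm\,dx+2Q_\pm$ are conserved when there is no flux at infinity.

The bulk energy $E$ and momentum $P$ have densities $\frac14(D_+s_+\pm D_-s_-)$. For $P$ this equals $\pa_t\phi\cdot\pa_x\phi-\half\psi\cdot\pa_x\psi-\half\bar\psi\cdot\pa_x\bar\psi$. Apply $D_\pm$ to (\ref{cur}) and (\ref{jump}), and use $D_+Q_+=2B_+-\psi_1\cdot\psi_2$ and $D_-Q_-=2B_-+\bar\psi_1\cdot R\bar\psi_2$. We obtain the conserved quantities
\begin{equation}
\begin{aligned}
{\cal E}&=E+B_++B_--\half(\psi_1\cdot\psi_2-\bar\psi_1\cdot R\bar\psi_2),\\
{\cal P}&=P+B_+-B_--\half(\psi_1\cdot\psi_2+\bar\psi_1\cdot R\bar\psi_2).
\end{aligned}
\end{equation}
Thus {\it every solution of (\ref{master}) defines a defect with properties (i) and (ii)}.

As an example take $\h=\h_I=\mathbb C$, $W_r=2m\cosh\phi_r$ and one fermion $\gamma$. Then $Q_+=2\beta\gamma\sinh p$ and $Q_-=2m\beta^{-1}\gamma\sinh(q/2)$ solve (\ref{master}), and
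\begin{equation}
\begin{aligned}
B_+&=\beta^2(\cosh2p-1)+\beta(\psi_1+\psi_2)\gamma\cosh p,\\
B_-&=m^2\beta^{-2}(\cosh q-1)+m\beta^{-1}(\bar\psi_1-\bar\psi_2)\gamma\cosh(q/2).
\end{aligned}
\end{equation}
Up to conventions these are the border functions of \cite{gyz1,gyz2}.

\section{Border Functions for the Super Affine Toda Models}

The superpotential is $W=\sum_\alpha m_\alpha e^{\alpha\cdot\phi}$, summed over the simple roots, with $m_\alpha\neq0$. The purely odd affine simple root systems are classified in \cite{lss,fss}; see also the table in \cite{iz}. Let $\ve_1,\dots,\ve_\ell$ be orthogonal vectors whose squares are alternately $+1$ and $-1$. Every system in the classification is of one of three kinds.

\begin{itemize}
\item {\it Closed chains.} The roots are $\ve_k-\ve_{k+1}$, with $k$ taken modulo an even number $\ell\geq4$. These belong to $A(n,n)^{(1)}$.
\item {\it Open chains.} The roots are $\ve_k-\ve_{k+1}$ for $1\le k<\ell$, with one more at each end. On the left it is $-\ve_1$ (a short end) or $-\ve_1-\ve_2$ (a fork on site 1). On the right it is $\ve_\ell$ or $\ve_{\ell-1}+\ve_\ell$. Two forks require $\ell\geq3$. These cover $B(n,n)^{(1)}$, $D(n+1,n)^{(1)}$ and all the twisted series.
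\item {\it The system $D(2,1;\alpha)^{(1)}$}, described at the end of this section.
\end{itemize}

Call the site $k$ and the weights $\pm\ve_k$ bosonic if $\ve_k^2=1$, and fermionic if $\ve_k^2=-1$. Reversing the signs of the scalar product and of $W$ only reverses the sign of the Lagrangian, so either alternation may be chosen. To each short end attach its own zero weight, of the type opposite to the end site. Every simple root of a chain is then
\[
\alpha=\mu+\nu,\qquad \mu\text{ bosonic},\quad\nu\text{ fermionic}.
\]

We take $W_1=W$ and $W_2=\kappa W$ with $\kappa=\pm1$. Both values describe the same model on the two sides, since the sign of $W_2$ is absorbed by $\bar\psi_2\to-\bar\psi_2$. If there is a bosonic zero weight we require $\kappa=-1$. Otherwise both signs are allowed. Put
\[
g(\xi)=e^{\xi/2}-\kappa e^{-\xi/2},\qquad \zeta_{\ve_k}=\zeta_0=1,\qquad\zeta_{-\ve_k}=-\kappa .
\]

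Let $\h_I$ be spanned by the bosonic sites which carry a fork. On the other sites set $q_{II}=\sum n_k\ve_k$, and introduce for each weight $\omega$ two functions $a_\omega,\bar a_\omega$:
\begin{equation}
\begin{array}{ll}
\text{bosonic site:}& \{n_k,\lambda_k\}=1,\quad a_{\ve_k}=e^{\lambda_k},\quad a_{-\ve_k}=g(n_k)e^{-\lambda_k},\quad \bar a_\mu=\zeta_\mu a_{-\mu};\\[3pt]
\text{fermionic site:}& \{a_{\ve_k},a_{-\ve_k}\}=1,\quad n_k=a_{\ve_k}a_{-\ve_k},\quad \bar a_\nu=a_{-\nu};\\[3pt]
\text{zero weight:}& a_0=\bar a_0=\sqrt2\ \text{ if bosonic},\qquad a_0=\bar a_0=\gamma\ \text{ if fermionic}.
\end{array}
\end{equation}
The variables of fermionic weights are odd, and different ends have different $\gamma$. In all cases $\{q,a_\omega\}=\omega a_\omega$ and $\{q,\bar a_\omega\}=-\omega\bar a_\omega$. With $q_\omega=\omega\cdot q$,
\begin{equation}
\begin{gathered}
\bar a_\mu a_\mu=g(q_\mu),\qquad\{\bar a_\mu,a_\mu\}=g'(q_\mu),\\
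\bar a_\nu a_\nu=q_\nu,\qquad\{\bar a_\nu,a_\nu\}=1,\qquad q_\nu a_\nu=q_\nu\bar a_\nu=0 ,
\end{gathered}
\label{osc}
\end{equation}
and $\{a_\omega,\bar a_{\omega'}\}=0$ for $\omega\neq\omega'$.

A fork on a bosonic site $\ve$ has roots $\nu\pm\ve$. We shift $\ve\cdot\phi$ by a constant so that their two couplings take a common value $m_\nu$. The solution of (\ref{master}) is then
\begin{equation}
\boxed{\;
\begin{aligned}
Q_+&=\beta\Big[\sum_{\alpha=\mu+\nu}e^{\alpha\cdot p/2}a_\mu a_\nu+\sum_{\nu\pm\ve}e^{\nu\cdot p/2}a_\nu\,g(2\ve\cdot p)\Big],\\
Q_-&=\beta^{-1}\Big[\sum_{\alpha=\mu+\nu}m_\alpha e^{\alpha\cdot p/2}\bar a_\mu\bar a_\nu+\sum_{\nu\pm\ve}m_\nu e^{\nu\cdot p/2}\bar a_\nu\,g(\ve\cdot q)\Big].
\end{aligned}\;}
\label{Q}
\end{equation}
The second sums run over the bosonic forks and the first sums over all other simple roots. The constant $\beta\neq0$ is free.

To prove this, note first that each term of $Q_\pm$ is annihilated by $\nabla_\mp$. For the first sums, (\ref{osc}) and $q_\nu^2=0$ give
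\begin{equation}
\{a_\mu a_\nu,\bar a_\mu\bar a_\nu\}=g(q_\mu)+g'(q_\mu)q_\nu=g(\alpha\cdot q).
\label{ef}
\end{equation}
The contribution of $\alpha$ is thus $m_\alpha(e^{\alpha\cdot\phi_1}-\kappa e^{\alpha\cdot\phi_2})$, as required. For a bosonic fork,
\begin{equation}
\begin{aligned}
\{a_\nu g(2\ve\cdot p),\bar a_\nu g(\ve\cdot q)\}&=g(2\ve\cdot p)g(\ve\cdot q)+2q_\nu\,g'(2\ve\cdot p)g'(\ve\cdot q)\\
&=2e^{q_\nu/2}\cosh(\ve\cdot\phi_1)-2\kappa e^{-q_\nu/2}\cosh(\ve\cdot\phi_2),
\end{aligned}
\label{effork}
\end{equation}
which supplies the terms of both roots $\nu\pm\ve$. A cross term needs two different summands with a common weight. This happens only for the roots $\mu\pm\nu$ of a fermionic fork, where the bracket is proportional to $a_\nu\bar a_{-\nu}=a_\nu^2=0$. This proves (\ref{master}) for all chains.

The products $a_\mu a_\nu$ are classical versions of the $q$-oscillator realisations of quantum affine algebras and superalgebras \cite{hay,kos}. The role of relations like (\ref{ef}) for perturbed defects is known from \cite{bur}. After the fermions are set to zero, the fields jump along the bosonic sites. The opposite alternation gives a second defect, at which the other fields jump.

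For a closed chain, $w=\sum_k\ve_k^2\,\ve_k$ is null and orthogonal to all roots. One usually removes two fields by replacing $\h$ with $w^\perp/\mathbb Cw$. The functions (\ref{Q}) commute with $w\cdot q=\sum n_k$, so they descend to the reduced phase space $\sum n_k=0$ and solve (\ref{master}) there. Explicitly, one sets $\lambda_1=0$ and $n_1=-\sum_{k>1}n_k$, site 1 being bosonic.

For $D(2,1;\alpha)^{(1)}$ take orthogonal vectors $\ve_1,\ve_2,\ve_3$ with nonzero squares $c_j$, where $c_1+c_2=1=-c_3$. The ratio $c_1/c_2$ is the parameter of the algebra. The simple roots are
\[
\nu\pm\mu,\quad-\nu\pm\tilde\mu,\qquad\text{with}\quad \mu=\ve_1+\ve_2,\quad\tilde\mu=\ve_1-\ve_2,\quad\nu=\ve_3 .
\]
Since $\mu^2=\tilde\mu^2=1$, these are two bosonic forks, which are in general not orthogonal. We shift $\phi$ so that their couplings are $m,m$ and $\tilde m,\tilde m$. Let $\h_I$ be spanned by $\ve_1,\ve_2$, let $\kappa=1$, and take one pair of fermions $a,\bar a$ with $q_{II}=a\bar a\,\nu$. Formula (\ref{Q}) becomes
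\begin{equation}
\begin{aligned}
Q_+&=\beta(Ga+\tilde G\bar a),& G&=2e^{\nu\cdot p/2}\sinh(\mu\cdot p),&\tilde G&=2e^{-\nu\cdot p/2}\sinh(\tilde\mu\cdot p),\\
Q_-&=\beta^{-1}(H\bar a+\tilde Ha),& H&=2me^{\nu\cdot p/2}\sinh\tfrac{\mu\cdot q}2,&\tilde H&=2\tilde me^{-\nu\cdot p/2}\sinh\tfrac{\tilde\mu\cdot q}2 .
\end{aligned}
\label{QD}
\end{equation}
The diagonal brackets are given by (\ref{effork}). The product $\mu\cdot\tilde\mu$ enters only the cross terms, where it multiplies $a^2=0$ or $\bar a^2=0$. Hence (\ref{master}) holds for every value of the parameter.

\section{Lax Pairs and the Defect Matrix}

Let $E_\alpha,F_\alpha$ be odd generators of weights $\pm\alpha$, with graded bracket $[E_\alpha,F_{\alpha'}]=\delta_{\alpha\alpha'}\alpha$. Define
\begin{equation}
\begin{aligned}
A_+^{(r)}&=\half\psi_r+z\Lambda_+^{(r)},&\Lambda_+^{(r)}&=\sum e^{\alpha\cdot\phi_r/2}E_\alpha,\\
A_-^{(r)}&=-\half\bar\psi_r+z^{-1}\Lambda_-^{(r)},&\Lambda_-^{(r)}&=\kappa^{r-1}\sum m_\alpha e^{\alpha\cdot\phi_r/2}F_\alpha .
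\end{aligned}
\end{equation}
The anticommutator of $D_++A_+$ and $D_-+A_-$ is $W'-D_+D_-\phi$. The ordinary Lax pair is $L_\pm=D_\pm A_\pm+A_\pm^2$. We look for an even invertible matrix $K(z)$, a function on ${\cal N}$, such that (\ref{BT}) implies
\begin{equation}
\Delta_\pm(K):=D_\pm K+A_\pm^{(1)}K-KA_\pm^{(2)}=0 .
\label{K}
\end{equation}
By Section 2 it then satisfies $\pa_tK=KL_t^{(2)}-L_t^{(1)}K$ at the defect, with $L_t=\half(L_++L_-)$. If $T_1,T_2$ are the transport matrices of the two half lines, the defect does not contribute to $\pa_t(T_2K^{-1}T_1)$. This product generates the conserved charges in the usual way \cite{bcz}. We set $\beta=1$; the general case is given by $K(z/\beta)$.

For the chains we obtain $K$ by truncating a solution of (\ref{K}) of rank one. Arrange basis states in levels $d\in\mathbb Z$. For a closed chain, level $k$ has one state, of weight $\ve_k$. For an open chain the levels follow the periodic sequence of weights
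\[
\dots,\ 0,\ \ve_1,\dots,\ve_\ell,\ 0,\ -\ve_\ell,\dots,-\ve_1,\ 0,\dots
\]
At a fork on the site $\ve$, the three levels $\pm\ve,0,\mp\ve$ are replaced by a single level with two states $\pm\ve$. Bosonic and fermionic levels then alternate. The state $j$ has weight $\omega_j$ and level $d_j$, and $h\in\h$ acts on it by $\omega_j\cdot h$.

Link each state to each state of the next level. The difference of their weights is a simple root. The links of $\alpha=\mu+\nu$ are $\mu\to-\nu$ and $\nu\to-\mu$, of which only one kind occurs in a closed chain. Let $\eta$ be an odd constant and $e_{jk}$ the matrix units. Put
\begin{equation}
\eta E_\alpha=\eta\sum(e_{\mu,-\nu}-t_\alpha e_{\nu,-\mu}),\qquad
\eta F_\alpha=-\eta\sum(e_{-\nu,\mu}+t_\alpha e_{-\mu,\nu}),
\label{rep}
\end{equation}
summed over the links of $\alpha$. Here $t_\alpha=-\kappa$ at a bosonic fork and $t_\alpha=\zeta_{-\mu}$ otherwise. These are even supermatrices and multiply in the ordinary way. One finds
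\[
[\eta E_\alpha,\eta'F_\alpha]=-\eta\eta'\sum(e_{\mu\mu}-e_{\nu\nu}+e_{-\nu,-\nu}-e_{-\mu,-\mu})=-\eta\eta'\alpha .
\]
For different roots there are nonzero products only at a fork, where they cancel because both roots have the same $t_\alpha$. Thus (\ref{rep}) represents the generators.

For the states $\mu=\pm\ve$ of a bosonic fork, complete the list of oscillators by
\begin{equation}
a_\mu=\zeta_\mu e^{\mu\cdot\phi_1/2},\qquad\bar a_\mu=\zeta_\mu e^{-\mu\cdot\phi_2/2}.
\label{forkosc}
\end{equation}
Let $w_d$ be the sum of the weights at level $d$, with a minus sign if the level is fermionic. Choose $\rho_d\in\h_{II}$ with $\rho_{d+1}-\rho_d=\half(w_d+w_{d+1})$, and write $\rho_j=\rho_{d_j}$. The product $\alpha\cdot w_d$ counts the links of $\alpha$ leaving level $d$ minus those entering it. Therefore
\begin{equation}
\alpha\cdot\rho_d=\text{const}_\alpha+\half\,(\text{number of links of $\alpha$ touching level }d).
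\label{rho}
\end{equation}

Introduce a row $u$ and a column $\bar u$,
\begin{equation}
u_k=z^{d_k}e^{-\rho_k\cdot q/2}a_k,\qquad \bar u_k=z^{-d_k}e^{\rho_k\cdot q/2}\bar a_k ,
\end{equation}
where $a_k=a_{\omega_k}$ and $\bar a_k=\bar a_{\omega_k}$. We claim that for $\delta=\eta D_\pm$ there is an even scalar $c$ such that
\begin{equation}
\delta u=u\,(\eta A_\pm^{(2)}+c),\qquad \delta\bar u=-(\eta A_\pm^{(1)}+c)\,\bar u .
\label{eig}
\end{equation}
In components these equations read
\begin{equation}
\begin{aligned}
\hd a_k&:=\delta a_k-\half(\rho_k\cdot\delta q\pm\omega_k\cdot\delta\phi_2+2c)a_k=\sum_je^{(\rho_k-\rho_j)\cdot q/2}a_j(\eta\Lambda_\pm^{(2)})_{jk},\\
\hd\bar a_j&:=\delta\bar a_j+\half(\rho_j\cdot\delta q\pm\omega_j\cdot\delta\phi_1+2c)\bar a_j=-\sum_ke^{(\rho_k-\rho_j)\cdot q/2}(\eta\Lambda_\pm^{(1)})_{jk}\bar a_k .
\end{aligned}
\label{comp}
\end{equation}
The terms of (\ref{BT}) containing $\chi,\bar\chi$ leave $q_{II}$ fixed and contribute nothing to $\hd a$ or $\hd\bar a$. We may therefore check (\ref{comp}) for each summand of (\ref{Q}) separately. We drop its coupling and its central factor $e^{\alpha\cdot p/2}$ or $e^{\nu\cdot p/2}$, and choose $c$ to cancel the constant in (\ref{rho}). Both sides then vanish on the states not touched by the corresponding links.

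Take first a root $\alpha=\mu+\nu$ which belongs neither to a short end nor to a fork. At the four states $\pm\mu,\pm\nu$ we have $\alpha\cdot\rho=\half$. Along the two links $\rho$ changes by $\half\alpha$ and $-\half\alpha$. Let $J_+=\eta a_\mu a_\nu$ and $J_-=\eta\bar a_\mu\bar a_\nu$. For $\delta=\{J_\pm,\cdot\,\}$ we have $\delta\phi_1=-\delta\phi_2=\mp\half\alpha J_\pm$, so
\begin{equation}
\hd a_k=\delta a_k+\tfrac14(\pm1-\alpha\cdot\omega_k)J_\pm a_k,\qquad
\hd\bar a_k=\delta\bar a_k-\tfrac14(\pm1+\alpha\cdot\omega_k)J_\pm\bar a_k .
\end{equation}
Now use (\ref{osc}), together with $g'+\half g=e^{\xi/2}$, $g'-\half g=\kappa e^{-\xi/2}$ and $\zeta_{-\mu}=-\kappa\zeta_\mu$. The only nonzero components are
\begin{equation}
\begin{aligned}
J_+:\quad&\hd a_{-\nu}=\hd\bar a_\nu=\eta a_\mu,&&\hd a_{-\mu}=t_\alpha e^{-q_\mu/2}\eta a_\nu,&&\hd\bar a_\mu=-e^{q_\mu/2}\eta a_\nu;\\
J_-:\quad&\hd a_\nu=\hd\bar a_{-\nu}=\eta\bar a_\mu,&&\hd a_\mu=\kappa e^{-q_\mu/2}\eta\bar a_\nu,&&\hd\bar a_{-\mu}=t_\alpha e^{q_\mu/2}\eta\bar a_\nu .
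\end{aligned}
\label{table}
\end{equation}
By (\ref{rep}) these are the right-hand sides of (\ref{comp}), since $\alpha\cdot q$ may be replaced by $q_\mu$ in front of $a_\nu$ or $\bar a_\nu$.

At a short end the zero weight state has $\alpha\cdot\rho=1$ and $\alpha\cdot\omega=0$. Thus $\hd a_0=\delta a_0\pm\half J_\pm a_0$ and $\hd\bar a_0=\delta\bar a_0\mp\half J_\pm\bar a_0$, which gives (\ref{table}) again. At a fermionic fork we may replace $\rho$ by $\rho+\half\nu$ on the doubled level without changing $u$ or $\bar u$, because $q_\nu a_{\pm\nu}=0$. This restores the values of $\alpha\cdot\rho$ and the increments of $\rho$ used above, so the same calculation applies.

There remains a bosonic fork, with $\mu=\pm\ve$. Here $\nu\cdot\rho=1$ on the doubled level and $\nu\cdot\rho=\half$ at the states $\pm\nu$. For $J_+=\eta a_\nu g(2\ve\cdot p)$ we have $\ve\cdot\delta\phi_2=-\ve\cdot\delta\phi_1=\eta a_\nu g'(2\ve\cdot p)$, and
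\begin{equation}
\begin{aligned}
\hd a_\mu&=(\half J_+-\mu\cdot\delta\phi_2)a_\mu=-\kappa e^{-\mu\cdot\phi_2/2}\eta a_\nu,\\
\hd\bar a_\mu&=-(\half J_++\mu\cdot\delta\phi_2)\bar a_\mu=-e^{\mu\cdot\phi_1/2}\eta a_\nu,\qquad
\hd a_{-\nu}=\hd\bar a_\nu=\eta g(2\ve\cdot p).
\end{aligned}
\end{equation}
For $J_-=\eta\bar a_\nu g(\ve\cdot q)$ we have $\ve\cdot\delta\phi_1=\ve\cdot\delta\phi_2=\eta\bar a_\nu g'(\ve\cdot q)$, and
\begin{equation}
\begin{aligned}
\hd a_\mu&=(\mu\cdot\delta\phi_1-\half J_-)a_\mu=\kappa e^{\mu\cdot\phi_2/2}\eta\bar a_\nu,\\
\hd\bar a_\mu&=(\half J_--\mu\cdot\delta\phi_1)\bar a_\mu=-\kappa e^{-\mu\cdot\phi_1/2}\eta\bar a_\nu,\qquad
\hd a_\nu=\hd\bar a_{-\nu}=\eta g(\ve\cdot q).
\end{aligned}
\end{equation}
On the right of (\ref{comp}) the exponentials of $q_\nu$ either cancel or multiply $a_{\pm\nu}$. The two sides then agree because $t_\alpha=-\kappa$ and $\sum_\mu\zeta_\mu e^{\mu\cdot h/2}=g(\ve\cdot h)$. This proves (\ref{eig}).

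It follows that the infinite matrix $X=\bar uu$ solves (\ref{K}). Write $X=X_<+X_0+X_>$ according to the sign of the power of $z$. By (\ref{osc}) and (\ref{forkosc}),
\begin{equation}
X_0=e^{q/2}-e^{-\bar q/2}\hat R .
\end{equation}
The constant matrix $\hat R$ multiplies fermionic states by $1$ and bosonic states by $\kappa$, and exchanges the two states of each bosonic fork. It satisfies $\hat Rh\hat R^{-1}=Rh$ and $\hat RF_\alpha\hat R^{-1}=\kappa F_{R\alpha}$. Define
\begin{equation}
K=e^{-\bar q/2}\hat R-X_>,\qquad \tilde K=e^{q/2}+X_< .
\end{equation}
Since $\tilde K-K=X$, we have $\Delta_\pm(K)=\Delta_\pm(\tilde K)$.

The $z^0$ term of $\Delta_+(K)$ vanishes because $D_+\bar q=\psi_1-R\psi_2$, so $\Delta_+(K)$ contains only positive powers of $z$. The $z^1$ term of $\Delta_+(\tilde K)$ vanishes because $e^{q/2}$ conjugates $\Lambda_+^{(2)}$ into $\Lambda_+^{(1)}$, so $\Delta_+(\tilde K)$ contains no positive powers. Hence both are zero. Likewise $\Delta_-(\tilde K)$ contains only negative powers. There are none in $\Delta_-(K)$, because $e^{-\bar q/2}\hat R$ conjugates $\Lambda_-^{(2)}$ into $\Lambda_-^{(1)}$. Thus $K$ solves (\ref{K}).

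All these matrices are periodic. Let the period be $M$ levels, and identify states which differ by a period. Summing a geometric series gives the finite matrix
\begin{equation}
\boxed{\;K_{jk}(z)=(e^{-\bar q/2}\hat R)_{jk}-\frac{z^{d_k-d_j}\,e^{(\rho_j-\rho_k)\cdot q/2}\,\bar a_ja_k}{1-z^Me^{-w\cdot q/2}},\qquad 1\le d_k-d_j\le M .\;}
\label{Kfinal}
\end{equation}
Here $w=0$ for an open chain, and $w$ is the null vector of Section 3 for a closed chain. The matrix is invertible at $z=0$, and hence for generic $z$. This proves (iii) for all chains.

For a closed chain, (\ref{Kfinal}) has the structure of the $q$-oscillator $L$-operators of \cite{bs}. In that case $w$ acts as the identity matrix. For the reduced model the Lax pair is therefore taken modulo multiples of the identity, and the same $K$ applies.

\section{The Exceptional Model}

For (\ref{QD}) we construct $K$ in the adjoint representation, order by order in $a,\bar a$. The even part of $D(2,1;\alpha)$ consists of three copies of $sl(2)$, with step operators $\tau_j^\pm$. The odd part is $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$, with product basis $v_\omega$, $\omega=\pm\ve_1\pm\ve_2\pm\ve_3$. Its invariant form is the product of three symplectic forms. Each simple root has an even number of minus signs, so after a common rescaling we can take $E_\alpha=v_\alpha$ and $F_\alpha=v_{-\alpha}$.

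If $\alpha+\alpha'=\pm2\ve_j$, the Jacobi identity gives $[[E_\alpha,E_{\alpha'}],F_\alpha]=-(\alpha\cdot\alpha')E_{\alpha'}$, where $\alpha\cdot\alpha'=2c_j$. Hence $[E_\alpha,E_{\alpha'}]=-2c_j\tau_j^\pm$, and similarly $[F_\alpha,F_{\alpha'}]=2c_j\tau_j^\mp$.

Set first all fermions to zero, and write $\phi^j=\ve_j\cdot\phi$. The third components of the two Lax pairs coincide. The components $j=1,2$ are
\begin{equation}
L_+=\begin{pmatrix}\half\pa_+\phi^j&-2c_jz^2e^{\phi^j}\\-2c_jz^2e^{-\phi^j}&-\half\pa_+\phi^j\end{pmatrix},\quad
L_-=\begin{pmatrix}-\half\pa_-\phi^j&2c_jm\tilde mz^{-2}e^{-\phi^j}\\2c_jm\tilde mz^{-2}e^{\phi^j}&\half\pa_-\phi^j\end{pmatrix}.
\end{equation}
The border functions reduce to $B_+=G\tilde G$ and $B_-=H\tilde H$. The B\"acklund transformation becomes that of two sinh-Gordon fields,
\begin{equation}
\pa_+q^j=4(-1)^jc_j\sinh2p^j,\qquad\pa_-p^j=-2(-1)^jc_jm\tilde m\sinh q^j .
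\end{equation}
These equations are equivalent to $\pa_\pm k_j=k_jL_\pm^{(2)}-L_\pm^{(1)}k_j$ for
\begin{equation}
k_j=\frac1{\sqrt{z^4-1}}\begin{pmatrix}z^2e^{q^j/2}&(-1)^je^{-p^j}\\(-1)^je^{p^j}&z^2e^{-q^j/2}\end{pmatrix}.
\label{kj}
\end{equation}
Let $K_0$ be the adjoint action of $(k_1,k_2,1)\in SL(2)^3$. It is rational in $z$.

Now restore the fermions. On matrix functions on ${\cal N}$, the operators in (\ref{K}) take the form $\Delta_+=\chi\cdot\hat\nabla_++{\cal Q}_+$ and $\Delta_-=\bar\chi\cdot\hat\nabla_-+{\cal Q}_-$, where
\[
h\cdot\hat\nabla_+K=h\cdot\nabla_+K+\half(hK-Kh),\qquad h\cdot\hat\nabla_-K=h\cdot\nabla_-K-\half(hK-K\,Rh),
\]
and ${\cal Q}_\pm$ do not contain $\chi,\bar\chi$. The only parts of ${\cal Q}_\pm$ which lower the degree in $a,\bar a$ are
\begin{equation}
\Theta_+=G\pa_{\bar a}+\tilde G\pa_a,\qquad\Theta_-=H\pa_a+\tilde H\pa_{\bar a}.
\end{equation}
Call $K$ covariant if $\hat\nabla_\pm K=0$. Extended to odd matrices by the usual sign rule, $\Delta_+$ and $\Delta_-$ anticommute, since both connections are flat. For covariant $K$ the remainders $U_\pm=\Delta_\pm(K)$ are therefore functions on ${\cal N}$ satisfying
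\begin{equation}
\hat\nabla_-U_+=\hat\nabla_+U_-=0,\qquad{\cal Q}_+U_-+{\cal Q}_-U_+=0 .
\label{bianchi}
\end{equation}
We remove their terms of degree zero, one and two in turn.

On the first two factors of the odd part, $K_0$ acts as $e^{-\phi_{2,I}/2}k\,e^{\phi_{1,I}/2}$, where
\[
k=\frac{(z^2-\tau)\otimes(z^2+\tau)}{z^4-1},\qquad\tau=\tau^++\tau^- .
\]
Direct multiplication gives
\begin{equation}
z(kv_{\pm\mu}-v_{\pm\mu})=z^{-1}(kv_{\pm\tilde\mu}-v_{\mp\tilde\mu})=\pm b,\qquad
b=\frac{z(v_\mu-v_{-\mu})+z^3(v_{\tilde\mu}-v_{-\tilde\mu})}{z^4-1}.
\label{b}
\end{equation}
The same relations hold with $\mu$ and $\tilde\mu$ exchanged, and define $\tilde b$. Put
\begin{equation}
K_1=(1+{\rm ad}\,Y)K_0,\qquad Y=\bar a\,(e^{-\phi_{2,I}/2}b)\otimes v_\nu+a\,(e^{-\phi_{2,I}/2}\tilde b)\otimes v_{-\nu}.
\end{equation}
This matrix is covariant. At degree zero, (\ref{K}) requires $\Theta_\pm Y=z^{\pm1}(K_0\Lambda_\pm^{(2)}-\Lambda_\pm^{(1)})$, with $K_0$ acting on the algebra element $\Lambda_\pm^{(2)}$. This follows from (\ref{b}) and (\ref{QD}).

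Let $V_\pm$ be the part of $\Delta_\pm(K_1)$ of degree one. We have $\Delta_\pm^2K_1=\pa_\pm K_1+L^{(1)}_\pm K_1-K_1L^{(2)}_\pm$, which vanishes at zero fermions by (\ref{kj}). Hence $\Theta_\pm V_\pm=0$. With $n=a\bar a$, this means that at a generic point
\begin{equation}
V_\pm=(\Theta_\pm n)Z_\pm,\qquad \Theta_+n=\tilde G\bar a-Ga,\qquad\Theta_-n=H\bar a-\tilde Ha ,
\end{equation}
for matrices $Z_\pm$ of degree zero. Now $\Theta_+\Theta_-n=-\Theta_-\Theta_+n=GH-\tilde G\tilde H$ does not vanish identically. The last equation in (\ref{bianchi}) therefore gives $Z_+=Z_-=Z$, where
\begin{equation}
Z=\frac{\Theta_+V_-}{GH-\tilde G\tilde H}.
\end{equation}
Since $\nabla_\mp\Theta_\pm n=0$, the first equations in (\ref{bianchi}) show that $Z$ is covariant. Thus $Z=e^{-\phi_{2,I}/2}Z_*e^{\phi_{1,I}/2}$ on a connected dense open set, with $Z_*$ independent of the fields and rational in $z$. In particular $Z$ is regular on all of ${\cal N}$.

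The covariant matrix
\begin{equation}
K=(1+{\rm ad}\,Y)K_0-a\bar a\,Z
\end{equation}
has remainders of degree two only, say $U_\pm=nS_\pm$. Eqn.\ (\ref{bianchi}) gives $(\Theta_+n)S_-+(\Theta_-n)S_+=0$. The two linear forms $\Theta_\pm n$ are independent wherever $GH\neq\tilde G\tilde H$, so $S_\pm=0$. Hence $K$ solves (\ref{K}), and it is invertible because $K_0$ is. This proves (iii) for $D(2,1;\alpha)^{(1)}$ and completes the construction for all the models.

The results are classical, and integrability is meant in the zero curvature sense. We have not examined the Poisson involution of the charges generated by $K$.

\end{document}
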